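\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\pv}{p_{\rm v}}
\newcommand{\pe}{p_{\rm e}}
\newcommand{\pf}{p_{\rm f}}

\title{Octahedral Legendre Functions of Fractional Degree and Order:\\ A Short Derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Maier's theorem on the associated Legendre
functions of degree $-\frac16+n$ and order $\pm(\frac14+m)$, where $n,m$ are
integers. The theorem expresses them through one family of rational
functions, the octahedral functions, and specifies the denominators, degrees,
leading coefficients and reciprocity law of that family. These are obtained
here for all $n,m$ at once, from the local exponents of the Gauss equation,
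an inversion symmetry, and one limit. No transformed differential equation is
computed, no special case is evaluated in advance, and the only induction is
on a scalar. The three-term recurrences of the family are also recovered.

\medskip\noindent
\textbf{Keywords} Associated Legendre function $\cdot$ Algebraic
hypergeometric function $\cdot$ Octahedral polynomial

\noindent
\textbf{Mathematics Subject Classification} 33C05 $\cdot$ 33C45 $\cdot$ 33C47
\end{abstract}

\section{Introduction}

For most values of the degree $\nu$ and order $\mu$, the Legendre function
$P_\nu^\mu(z)$ on $z>1$ and the Ferrers function ${\rm P}_\nu^\mu(z)$ on
$-1<z<1$ are transcendental. Schwarz's list \cite{Schwarz} singles out
fractional values for which they are algebraic. For the values with
octahedral monodromy, Maier \cite{Maier} obtained formulas in radicals, such as
\begin{equation}\label{eq:intro}
{\rm P}_{-\frac16+n}^{\frac14+m}(\cos\theta)
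=\frac{2^{-3n-2m}}{\Gamma(\frac34-m)}\,(\sin\theta)^{-\frac14-m}\,
B_+^{\frac14+3n+3m}\,r_n^m(B_-/B_+),\qquad (n,m)\in\mathbb Z^2,
\end{equation}
in which $B_\pm=\cos(\theta/3)\pm\sqrt{(4\cos^2(\theta/3)-1)/3}$.

The substance of \eqref{eq:intro} lies in the description of the `octahedral
function' $r_n^m(u)$, which is the central result of \cite{Maier}. This
function is rational, with a known denominator. For $n,m\ge0$ it is a
polynomial of degree $3n+2m$. Its leading coefficient is an explicit quotient
of rising factorials, and its reversal under $u\mapsto1/u$ yields the
Legendre function of the opposite order. The tetrahedral formulas of
\cite[\S\S\,4,5]{Maier} are deduced from the octahedral ones by classical
transformations, so they depend on the same result.

The proof in \cite[\S\,6]{Maier}, which is the only proof of the full
statement known to us, is computational. A Gauss equation is lifted along a
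rational covering, and the lifted operator is calculated. Differential
recurrences for $r_n^m$ are worked out; those that change $n$ alone require a
quadratic transformation and a second covering. The functions $r_0^m$ are
identified as Gauss functions, and inductions on $n$ are run in the four
quadrants of $\mathbb Z^2$. For the reversal law, another lifted operator is
calculated, transformed, and compared with the first.

We show that all these calculations can be omitted. The local exponents
already force $r_n^m$ to be single-valued in the finite plane, and they bound
its poles. Since the covering is invariant under $u\mapsto1/u$,
single-valuedness then gives the degree and the reversal law together.
Finally, the logarithmic derivative $xF'/F$ of the underlying Gauss function
tends to $\frac14+m$ as $u\to\infty$, and this limit determines the leading
coefficient.

The ingredients have a history. Lifting by a polyhedral covering is Schwarz's
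method; see also \cite[Chap.~VII]{Poole}. The lifted exponents in
\S\,\ref{sec:proof} appear in \cite{Maier}, where a Frobenius solution at
$u=\infty$ is likewise used for the reversal law, and large-$u$ asymptotics of
recurrences for the leading coefficient. Ochiai and Yoshida \cite{OY} had
earlier introduced triply indexed families that contain the $r_n^m$ up to
normalization. (We rely on the accounts of their work in
\cite{Maier,Vidunas08}.) Vid\=unas \cite{Vidunas13} showed that the degree-6
covering makes the monodromy cyclic, and evaluated base cases from which
others can be computed by contiguity. He also used the involution
$u\mapsto1/u$ in normalizing Klein coverings \cite[\S\,3]{Vidunas08}. Thus we
claim no novelty for rationality or for the principle behind it. Our
contribution is the direct route from that principle to the whole theorem,
including its constants and its negative indices.

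Two textbook facts are recalled in \S\,\ref{sec:prelim}. In
\S\,\ref{sec:octa} the main theorem is stated and the trigonometric formulas
are deduced from it. Its proof occupies \S\,\ref{sec:proof}. The three-term
recurrences, which the proof does not need, are derived in \S\,\ref{sec:rec}.
Together these sections reprove Theorems 3.1--3.5 of \cite{Maier}, using no
result of that paper. Its dihedral, biorthogonality and Lie-theoretic results
are not treated.

\section{Preliminaries}\label{sec:prelim}

We write $(a)_k=\Gamma(a+k)/\Gamma(a)$ for every integer $k$.

The first fact concerns the Gauss equation
\begin{equation}\label{eq:gauss}
x(1-x)y''+[c-(a+b+1)x]\,y'-ab\,y=0,
\end{equation}
whose solutions continue analytically along every path in
$\mathbb C\setminus\{0,1\}$. At $x=0,1,\infty$, with the local parameters
$t=x$, $1-x$, $1/x$, its exponents are
\[
\{0,\,1-c\},\qquad \{0,\,c-a-b\},\qquad \{a,\,b\}.
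\]
If the exponents $e_1,e_2$ at one of these points do not differ by an
integer, there is a local basis of solutions $t^{e_1}h_1(t)$,
$t^{e_2}h_2(t)$, with $h_1,h_2$ holomorphic at $t=0$. At $x=0$ such a basis is
\begin{equation}\label{eq:basis}
{}_2F_1(a,b;c;x),\qquad x^{1-c}\,{}_2F_1(a-c+1,b-c+1;2-c;x).
\end{equation}
(See \cite[\S\,15.10(i)]{DLMF}.)

The second fact is the representation \cite[\S\S\,3.2, 3.4]{Erdelyi}
\begin{equation}\label{eq:rep}
P_\nu^\mu(z)=\frac{2^\mu\,z^{\nu+\mu}}{\Gamma(1-\mu)\,|z^2-1|^{\mu/2}}\;
{}_2F_1\Bigl(-\frac{\nu+\mu}2,\,\frac{1-\nu-\mu}2;\,1-\mu;\,1-\frac1{z^2}\Bigr),
\qquad z>1.
\end{equation}
For $1/\sqrt2<z<1$ the right-hand side equals ${\rm P}_\nu^\mu(z)$.

\section{Octahedral Functions and Formulas}\label{sec:octa}

\subsection{The Rational Functions}

To each $(n,m)\in\mathbb Z^2$ we attach the numbers
\[
\nu=n-\tfrac16,\qquad \mu=m+\tfrac14,\qquad N=\nu+\mu=n+m+\tfrac1{12},\qquad
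D=3N-\mu=3n+2m.
\]
The classical vertex, edge and face polynomials
\[
\pv=u(1-u)^4,\qquad \pe=(1+u)(1-34u+u^2),\qquad \pf=1+14u+u^2
\]
satisfy $\pe^2+108\,\pv=\pf^3$. They are pairwise coprime, and $\pe,\pf$ have
simple roots. Set
\begin{equation}\label{eq:R}
R(u)=-108\,\pv/\pe^2=1-\pf^3/\pe^2 .
\end{equation}
From now on, \eqref{eq:gauss} has the parameters
$(a,b,c)=(-\frac N2,\frac{1-N}2,1-\mu)$. Its basis \eqref{eq:basis} is then
$F_n^m$, $x^\mu\,\overline F{}_n^m$, where
\[
F_n^m(x)={}_2F_1\bigl(-\tfrac N2,\tfrac{1-N}2;1-\mu;x\bigr),\qquad
\overline F{}_n^m(x)={}_2F_1\bigl(\mu-\tfrac N2,\mu+\tfrac{1-N}2;1+\mu;x\bigr).
\]

\begin{definition}[Maier]\label{def:r}
The octahedral function $r_n^m$ and its conjugate $\overline r{}_n^m$ are
given near $u=0$, with principal powers, by
\[
r_n^m=\pe^{N}\,F_n^m(R),\qquad
\overline r{}_n^m=(1-u)^{4\mu}\,\pe^{N-2\mu}\;\overline F{}_n^m(R).
\]
\end{definition}

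Both are holomorphic at $u=0$ and take the value $1$ there. The factors in
the second definition are such that, for small real $u\ne0$,
\begin{equation}\label{eq:second}
\pe^{N}\,|R|^\mu\;\overline F{}_n^m(R)=108^\mu\,|u|^\mu\;\overline r{}_n^m(u).
\end{equation}

\begin{theorem}[Maier]\label{thm:main}
Let $(n,m)\in\mathbb Z^2$, and put $j=\max(0,-1-4m)$ and $l=\max(0,-1-3n)$.
\begin{enumerate}
\item[\rm(i)] The function $r_n^m$ is rational. It equals
$(1-u)^{-j}\,\pf^{-l}\,\Pi(u)$, where $\Pi$ is a polynomial of degree exactly
$D+j+2l$ with $\Pi(0)=1$.
\item[\rm(ii)] As $u\to\infty$, $r_n^m(u)\sim d_n^m\,u^{D}$, where
\begin{equation}\label{eq:d}
d_n^m=(-1)^{m+n}\,27^{m}\,
\frac{(\frac5{12})_{m-n}\,(\frac{13}{12})_{m+n}}{(\frac14)_m\,(\frac54)_m}.
\end{equation}
\item[\rm(iii)] One has $u^{D}\,r_n^m(1/u)=d_n^m\;\overline r{}_n^m(u)$.
\end{enumerate}
In particular, if $n,m\ge0$ then $r_n^m$ is a polynomial of degree $3n+2m$,
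with constant term $1$ and leading coefficient $d_n^m$.
\end{theorem}

This combines Theorems 3.1 and 3.2 of \cite{Maier}. The latter lists the four
quadrants separately; to recover it, note that $j=3+4m'$ if $m=-m'-1<0$, and
$l=2+3n'$ if $n=-n'-1<0$.

The theorem is effective. By Definition~\ref{def:r},
\[
r_n^m=\sum_{k\ge0}\frac{(-N)_{2k}}{k!\,(1-\mu)_k}\,(-27\pv)^k\,\pe^{N-2k},
\]
and the $k$th term is $O(u^k)$, so $\Pi$ is found by truncating a known power
series. For instance, the series gives $r_0^1=1-26u+O(u^2)$. Since $D=2$ and
$d_0^1=-39$, it follows that $r_0^1=1-26u-39u^2$.

\subsection{Trigonometric Formulas}

Write $\hat r_n^m=r_n^m/d_n^m$. For $\xi>0$ and $0<\theta<\pi$, define the
positive quantities
\[
A_\pm=\pm\cosh(\xi/3)+\sqrt{\frac{4\cosh^2(\xi/3)-1}3},\qquad
B_\pm=\cos(\theta/3)\pm\sqrt{\frac{4\cos^2(\theta/3)-1}3}.
\]

\begin{theorem}[Maier]\label{thm:trig}
For all $(n,m)\in\mathbb Z^2$, $\xi>0$ and $0<\theta<\pi$,
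\begin{align*}
P_\nu^{\mu}(\cosh\xi)&=\frac{2^{-D}}{\Gamma(1-\mu)}\,(\sinh\xi)^{-\mu}\,
A_+^{3N}\,r_n^m(-A_-/A_+),\\
P_\nu^{-\mu}(\cosh\xi)&=(-1)^n\,\frac{2^{-D}\,27^\mu}{\Gamma(1+\mu)}\,
(\sinh\xi)^{-\mu}\,A_-^{3N}\,\hat r_n^m(-A_+/A_-),\\
{\rm P}_\nu^{\mu}(\cos\theta)&=\frac{2^{-D}}{\Gamma(1-\mu)}\,
(\sin\theta)^{-\mu}\,B_+^{3N}\,r_n^m(B_-/B_+),\\
{\rm P}_\nu^{-\mu}(\cos\theta)&=\frac{2^{-D}\,27^\mu}{\Gamma(1+\mu)}\,
(\sin\theta)^{-\mu}\,B_-^{3N}\,\hat r_n^m(B_+/B_-).
\end{align*}
\end{theorem}

\begin{proof}
Let $(z,w,C,X,Y)$ stand for either of
\[
\bigl(\cosh\xi,\ \sinh\xi,\ \cosh(\xi/3),\ A_+,\ -A_-\bigr),\qquad
\bigl(\cos\theta,\ \sin\theta,\ \cos(\theta/3),\ B_+,\ B_-\bigr),
\]
and let $P$ denote the Legendre or Ferrers function accordingly. In both
cases $X+Y=2C$ and $XY=(1-C^2)/3$. At $u=Y/X$, therefore,
\[
X^2\pf=(X+Y)^2+12XY=4,\qquad
X^3\pe=(X+Y)\bigl[(X+Y)^2-36XY\bigr]=8(4C^3-3C)=8z.
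\]
Hence $R=1-z^{-2}$, $|R|=w^2/z^2$ and $z=(X/2)^3\pe$. When $\xi$ or $\theta$
is small, so is $u$. Then \eqref{eq:rep}, Definition~\ref{def:r} and
\eqref{eq:second} give
\begin{align*}
\Gamma(1-\mu)\,w^\mu P_\nu^{\mu}(z)&=2^{\mu}z^N F_n^m(R)
=2^{-D}X^{3N}\,r_n^m(u),\\
\Gamma(1+\mu)\,w^\mu P_\nu^{-\mu}(z)&=2^{-\mu}z^N|R|^\mu\,\overline F{}_n^m(R)
=2^{-D}\,27^\mu X^{3N}|u|^\mu\,\overline r{}_n^m(u).
\end{align*}
By Theorem~\ref{thm:main}(iii), and because $D+\mu=3N$ and
$D\equiv n\pmod 2$,
\[
X^{3N}|u|^\mu\,\overline r{}_n^m(u)
=(\operatorname{sgn}u)^n\,|Y|^{3N}\,\hat r_n^m(1/u).
\]
This proves the formulas for small $\xi,\theta$. On the full intervals,
$u\neq0,1$ and $\pf(u)=u^2\pf(1/u)\ne0$, so neither $u$ nor $1/u$ is a pole
of $r_n^m$. Both sides of each formula are thus real-analytic there, and they
agree throughout.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

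Let $U$ be the complex $u$-plane with the seven distinct roots of $\pv\pe\pf$
removed. By \eqref{eq:R}, $R$ maps $U$ into $\mathbb C\setminus\{0,1\}$. Call
a germ at a point of $U$ a \emph{lifted solution} if it has the form
$\pe^N\,y(R)$, with $y$ a local solution of \eqref{eq:gauss} and any branch
of the power. Lifted solutions continue along every path in $U$ and remain
lifted solutions. By \eqref{eq:second}, those at a small $u>0$ are the linear
combinations of $r$ and $u^\mu\,\overline r$. Here and below, omitted indices
are $n,m$.

\paragraph{Step 1: the finite plane.}
Let $u_0$ be one of the six nonzero points removed, and let $k$ be the
multiplicity of $R$ at $u_0$, which is visible in \eqref{eq:R}. A solution
$t^eh(t)$ at $R(u_0)$ lifts to $(u-u_0)^{ke}$ times a holomorphic function,
except that at a root of $\pe$ the factor $\pe^N$ adds $N$ to the exponent.
This gives the following table.
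\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ccccc}
\hline
u_0 & R(u_0) & k & \text{exponents at }R(u_0) & \text{lifted exponents}\\
\hline
1 & 0 & 4 & 0,\ \ m+\frac14 & 0,\ \ 1+4m\\
\text{root of }\pf & 1 & 3 & 0,\ \ n+\frac13 & 0,\ \ 1+3n\\
\text{root of }\pe & \infty & 2 & -\frac N2,\ \ \frac{1-N}2 & 0,\ \ 1\\
\hline
\end{array}
\]
No pair in the fourth column differs by an integer, so the local bases of
\S\,\ref{sec:prelim} exist. All entries in the last column are integers.
Hence every lifted solution is single-valued and meromorphic near $u_0$.

The fundamental group of $U$, based at a small $u>0$, is generated by a small
circle about $0$ and by six loops, each of which runs to one of the points
$u_0$, circles it, and returns the same way. The six loops fix every lifted
solution. The circle fixes $r$, which is holomorphic at $0$. So $r$ extends
to a meromorphic function on $\mathbb C$, and by the table,
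$\Pi=(1-u)^j\,\pf^{\,l}\,r$ is entire.

\paragraph{Step 2: inversion.}
We have $\pe(1/u)=u^{-3}\pe(u)$ and $R(1/u)=R(u)$. As $r$ is a lifted
solution at every point of $U$, so is $u^{3N}r(1/u)$. For small $u>0$ the
latter therefore equals $\alpha\,r(u)+\beta\,u^\mu\,\overline r(u)$, with
constants $\alpha,\beta$. Division by $u^\mu$ gives
\[
u^{D}\,r(1/u)-\beta\,\overline r(u)=\alpha\,u^{-\mu}\,r(u).
\]
The left side is single-valued in a punctured disk about $0$. Since
$\mu\notin\mathbb Z$, this forces $\alpha=0$. Writing $\beta=\beta_n^m$, we
obtain
\begin{equation}\label{eq:recip}
u^{D}\,r_n^m(1/u)=\beta_n^m\;\overline r{}_n^m(u),
\end{equation}
and $\beta_n^m\neq0$ because $r\not\equiv0$. Thus $r\sim\beta_n^m u^D$ as
$u\to\infty$, and the entire function $\Pi$ is a polynomial of degree
$D+j+2l$. This proves (i), and it proves (ii) and (iii) with $\beta_n^m$ in
place of $d_n^m$. In particular $r_0^0$ has degree zero, so $\beta_0^0=1$.

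\paragraph{Step 3: the constant.}
The coefficient of $x^k$ in $F$ is $(-N)_{2k}/[4^k\,k!\,(1-\mu)_k]$.
Comparing coefficients shows that
\[
N\,F_{n-1}^{m}=NF-2xF',\qquad N(N-1)\,xF_{n-1}^{m-1}=4(1-\mu)\,xF'.
\]
Put $x=R(u)$ and multiply by $\pe^N$. With $\lambda(u)$ denoting the value of
$xF'/F$ at $x=R(u)$, the result is
\begin{equation}\label{eq:lambda}
N\,\pe\,r_{n-1}^{m}=(N-2\lambda)\,r,\qquad
27N(N-1)\,\pv\,r_{n-1}^{m-1}=(\mu-1)\,\lambda\,r.
\end{equation}
Since $F(R)=\pe^{-N}r$, the function $\lambda$ is rational, so
\eqref{eq:lambda} holds identically in $u$. Moreover $r$, $\pe$, $R$ behave
at infinity like nonzero multiples of $u^D$, $u^3$, $u^{-1}$, whence
\[
\lambda=\frac{r'/r-N\,\pe'/\pe}{R'/R}\ \longrightarrow\ \frac{D-3N}{-1}=\mu
\qquad(u\to\infty).
\]
As $\pe$ and $\pv$ are monic, the leading terms of \eqref{eq:lambda} give
\[
\frac{\beta_n^m}{\beta_{n-1}^{m}}=\frac{N}{N-2\mu}
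=-\,\frac{m+n+\frac1{12}}{m-n+\frac5{12}},\qquad
\frac{\beta_n^m}{\beta_{n-1}^{m-1}}
=27\,\frac{(m+n+\frac1{12})(m+n-\frac{11}{12})}{(m-\frac34)(m+\frac14)}.
\]
By \eqref{eq:d}, the numbers $d_n^m$ have the same two ratios, and $d_0^0=1$.
The steps $(1,0)$ and $(1,1)$ generate $\mathbb Z^2$, so $\beta_n^m=d_n^m$
for all $n,m$. \qed

\section{Three-Term Recurrences}\label{sec:rec}

The recurrences of \cite[Theorem~3.3]{Maier} also follow from
\eqref{eq:lambda}, without $\lambda$ being calculated. Put
$M=\nu-\mu+1=n-m+\frac7{12}$. Multiplying the four identities below by
$16$, $12$, $24$, $24$ respectively puts them in Maier's form.

\begin{theorem}[Maier]
For all $(n,m)\in\mathbb Z^2$, with $r=r_n^m$,
\begin{gather}
\mu(\mu-1)\,(r_n^{m+1}-\pe r)+27MN\,\pv\,r_n^{m-1}=0,\label{eq:R1}\\
M\,r_{n+1}^m-(M+N)\,\pe\,r+N\,\pf^3\,r_{n-1}^m=0,\label{eq:R2}
\end{gather}
and along the diagonals,
\begin{align}
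&2\mu(\mu-1)\,r_{n+1}^{m+1}-(\mu-1)\bigl[(2N+1)\pf^3-(M+N)\pe^2\bigr]r\notag\\
&\hspace{14em}+54N(N-1)\,\pv\,\pf^3\,r_{n-1}^{m-1}=0,\label{eq:R3}\\
&2\mu(\mu-1)\,\pf^3\,r_{n-1}^{m+1}
+(\mu-1)\bigl[(2M-1)\pf^3-(M+N)\pe^2\bigr]r\notag\\
&\hspace{14em}+54M(M+1)\,\pv\,r_{n+1}^{m-1}=0.\label{eq:R4}
\end{align}
\end{theorem}

\begin{proof}
A third comparison of coefficients gives $\mu F_{n-1}^{m+1}=\mu F-xF'$, that
is, $\mu\,r_{n-1}^{m+1}=(\mu-\lambda)r$. Eliminate $\lambda$ from this and
\eqref{eq:lambda}, and raise $n$ by one, to get
\begin{align}
54N\,\pv\,r_n^{m-1}&=(\mu-1)\,(r_{n+1}^m-\pe r),\label{eq:I}\\
2\mu\,r_n^{m+1}&=(N+1)\,\pe\,r-M\,r_{n+1}^m.\label{eq:II}
\end{align}
Eliminating $r_{n+1}^m$ yields \eqref{eq:R1}. At the indices $(n-1,m+1)$,
\eqref{eq:I} reads
$54N\pv r_{n-1}^m=\mu(r_n^{m+1}-\pe r_{n-1}^{m+1})$. Substituting
\eqref{eq:II} for both terms on the right, and using $\pe^2+108\pv=\pf^3$,
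yields \eqref{eq:R2}.

Now take \eqref{eq:I} and \eqref{eq:II} at $(n\pm1,m)$, and remove
$r_{n+2}^m$ by means of \eqref{eq:R2}. This gives
\begin{align*}
54(N-1)\pv r_{n-1}^{m-1}&=(\mu-1)(r-\pe r_{n-1}^m),&
2\mu\,r_{n-1}^{m+1}&=N\pe r_{n-1}^m-(M-1)r,\\
54(M+1)\pv r_{n+1}^{m-1}&=(\mu-1)(\pe r_{n+1}^m-\pf^3 r),&
2\mu\,r_{n+1}^{m+1}&=(N+1)\pf^3 r-M\pe r_{n+1}^m.
\end{align*}
These turn the left sides of \eqref{eq:R3} and \eqref{eq:R4} into
$-(\mu-1)\pe$ and $(\mu-1)\pe$ times the left side of \eqref{eq:R2},
respectively.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Erdelyi}
Erd\'elyi, A., Magnus, W., Oberhettinger, F., Tricomi, F.G.:
Higher Transcendental Functions, vol.~I. McGraw--Hill, New York (1953)

\bibitem{Maier}
Maier, R.S.: Associated Legendre functions and spherical harmonics of
fractional degree and order. Constr. Approx. \textbf{48}, 235--281 (2018).
arXiv:1702.08555

\bibitem{OY}
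Ochiai, H., Yoshida, M.: Polynomials associated with the hypergeometric
functions with finite monodromy groups. Internat. J. Math. \textbf{15},
629--649 (2004)

\bibitem{DLMF}
Olver, F.W.J., Lozier, D.W., Boisvert, R.F., Clark, C.W. (eds.):
NIST Handbook of Mathematical Functions. Cambridge University Press,
Cambridge (2010)

\bibitem{Poole}
Poole, E.G.C.: Introduction to the Theory of Linear Differential Equations.
Clarendon Press, Oxford (1936)

\bibitem{Schwarz}
Schwarz, H.A.: Ueber diejenigen F\"alle, in welchen die Gaussische
hypergeometrische Reihe eine algebraische Function ihres vierten Elementes
darstellt. J. Reine Angew. Math. \textbf{75}, 292--335 (1873)

\bibitem{Vidunas08}
Vid\=unas, R.: Transformations of algebraic Gauss hypergeometric functions.
Preprint (2008). arXiv:0807.4808

\bibitem{Vidunas13}
Vid\=unas, R.: Darboux evaluations of algebraic Gauss hypergeometric
functions. Kyushu J. Math. \textbf{67}, 249--280 (2013). arXiv:math/0504264

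\end{thebibliography}

\end{document}
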